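# Magnetic moment of the Roper resonance at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic moment of the Roper resonance at its complex pole is calculated up to and including $\mathcal O(q^5)$ in a chiral effective field theory with explicit nucleon, $\Delta$, and Roper fields. This is two orders beyond the existing result. The new terms include the leading isoscalar loops, nucleon-Roper mixing, and the two-loop diagrams with $N\pi\pi$ intermediate states. The magnetic form factor is obtained to $\mathcal O(q^4)$.

## I. Introduction

Chiral perturbation theory [1] determines how hadronic observables depend on the light quark masses. For baryons, a consistent power counting requires the heavy-baryon expansion [2] or a suitable renormalization scheme [3]. The $\Delta(1232)$ is included by treating its distance from the nucleon as a small parameter [4]. The mass of the Roper resonance was studied in Ref. [5] and, with the complex-mass scheme (CMS) [6], in Ref. [7]. Later work has dealt with its transition form factors [8], its width at two loops [9], and its energy levels in a finite volume [10].

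The magnetic moment of the Roper was calculated at $\mathcal O(q^3)$ by Bauer, Gegelia, and Scherer [11]. To our knowledge, no higher order is available. At that order the loops contain neither anomalous nor transition moments, so the leading isoscalar loop contribution is incomplete. The $N\pi\pi$ channel, which accounts for about a third of the width, enters only through the complex $\Delta$ mass. For the nucleon, the fourth-order terms are known [12], as is the loop with an $N\Delta$ transition moment [13]. Two-loop heavy-baryon diagrams have been evaluated for the nucleon mass [14].

Here we give the complete magnetic moment of the Roper through $\mathcal O(q^5)$. The one-loop terms are obtained in closed form, and the two-loop terms as one-dimensional integrals of elementary functions. The result is intended for the analysis of lattice QCD data. Elastic form factors of nucleon excitations have been computed on the lattice [15], and methods for form factors at a resonance pole are being developed [16].

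## II. Effective Lagrangian

We work in the isospin limit and collect the baryons in one heavy field $\Psi=(N,R,\Delta)$. The terms needed explicitly are

$$
\begin{aligned}
\mathcal L={}&\mathcal L_\pi+\Psi^\dagger\Big[iD_0-\hat m+\frac{\mathbf D^2}{2m}+\frac12X^{ia}u^a_i-\frac{i}{4m}\{D_i,X^{ia}u_0^a\}+\frac{e}{2m_N}\hat\mu^i\mathcal B^i\Big]\Psi\\
&+\frac{i\tilde c_4}{2}\,\epsilon^{ijk}R^\dagger\sigma^ku_iu_jR+\cdots .
\end{aligned}\tag{1}
$$

Here $\mathcal L_\pi$ is the mesonic Lagrangian, $F$ is the pion-decay constant in the chiral limit, and $u=\exp(i\tau^a\phi^a/2F)$. The covariant derivative and $u_\mu=\tau^au_\mu^a$, with $u^a_\mu=-\partial_\mu\phi^a/F+\cdots$, are those of Ref. [11]. The mass matrix is $\hat m$ and the magnetic field is $\mathcal B$. The choice of the mass $m$ matters only at the next order, and we take the mass of the baryon in the loop. The physical nucleon mass $m_N$ only sets the unit of the magnetic moment.

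The axial couplings are

$$X^{ia}_{B'B}=h_{B'B}\,s^i_{B'B}\,t^a_{B'B},\qquad B,B'\in\{N,R,\Delta\},\tag{2}$$

with real symmetric $h$. The matrix $s^i$ is $\sigma^i$ between spin-1/2 states and the spin matrix $j^i$ between spin-3/2 states. For transitions it is $S^i$ or $S^{i\dagger}$, with $S^iS^{j\dagger}=\delta^{ij}-\sigma^i\sigma^j/3$. The $t^a$ are the same matrices in isospace.

We abbreviate $h_B=h_{BR}$. Denoting the baryon masses by $z_B$, with $z=z_R$, the relation to the covariant couplings of Ref. [11] is

$$h_R=g_R,\qquad h_N=g_{NR}\,\frac{z+z_N}{2\sqrt{z\,z_N}},\qquad h_\Delta=2g_{\Delta R}\sqrt{z/z_\Delta}.\tag{3}$$

These relations match the decay amplitudes at threshold.

For $A,A'\in\{N,R\}$ the magnetic couplings are

$$
\hat\mu^i_{A'A}=\sigma^i\mu_{A'A},\qquad
\hat\mu^i_{\Delta\Delta}=\tfrac23 j^i\big(\mu^S_\Delta+2\mu^V_\Delta t^3_{\Delta\Delta}\big),\qquad
\hat\mu^i_{\Delta A}=\mu_{\Delta A}\,s^i_{\Delta A}t^3_{\Delta A}.\tag{4}
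$$

Here $\mu_{A'A}=\mu^S_{A'A}+\mu^V_{A'A}\tau_3$ and $\mu_A=\mu_{AA}$, and the Dirac moments are included. Chiral symmetry replaces $\tau_3$ by $(u\tau_3u^\dagger+u^\dagger\tau_3u)/2$.

At second order, parity allows four one-pion structures: $\{D_i,u_0\}$, $[D_i,u_0]$, $[D_0,u_i]$, and $\{D_0,u_i\}$. The first is fixed by Galilean invariance. The second equals the third up to a term proportional to the electric field. The last two are removed by field redefinitions, which shift $h$ and the two-pion couplings [17]. The only spin-dependent two-pion term of the Roper is the one shown.

We choose $N$ and $R$ such that the tree-level mass matrix is diagonal at the given quark mass. All couplings refer to this basis, which depends analytically on the quark mass. Terms of third and higher order are treated in Sec. IV.

## III. Perturbation theory, renormalization, and power counting

As in the CMS, the $z_B$ are the poles of the dressed propagators, and the mass counterterms are treated perturbatively. We use the poles at the actual quark mass, and $M$ denotes the full pion mass. We define

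$$\delta_B=z-z_B,\qquad k_B=\sqrt{\delta_B^2-M^2},\qquad \mathcal Q=(1+\tau_3)/2 .$$

We count $M$, $\delta_B$, and momenta as $\mathcal O(q)$, and $e\mathcal B$ as $\mathcal O(q^2)$. A diagram with $L$ loops, $N^\pi_d$ mesonic vertices of order $d$, and $N^B_d$ baryonic vertices of order $d$ then has the order

$$n=1+2L+\sum_d(d-2)N_d^\pi+\sum_d(d-1)N_d^B.\tag{5}$$

Its contribution to the magnetic moment scales as $q^{n-2}$. This is the counting of Ref. [11], except that we also expand in $\delta_B/m$.

In a uniform field along the 3-axis, the spin-dependent shift of the pole is

$$\delta z=-\frac{e\mathcal B}{2m_N}\,\sigma_3\,\mu+\mathcal O(\mathcal B^2).\tag{6}$$

This shift is given by the electromagnetic vertex at the pole and at zero momentum transfer. Hence $\mu=\mathcal Q\,m_N/z+\kappa_R$, with $\kappa_R=F_2(0)$ as defined in Refs. [11,18]. The magnetic moment of an unstable particle was analyzed in this way in Refs. [19].

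Diagrams with lowest-order vertices are most easily calculated directly in the field. The baryon is then a static source, as in Ref. [20]. We place it at the origin, where $\mathbf A=\boldsymbol{\mathcal B}\times\mathbf r/2$ vanishes. To first order, the field changes the pion wave equation by $M^2\to M^2-e\mathcal B\,q_\pi L_3$, where $q_\pi$ is the pion charge and $L_3$ its orbital angular momentum.

The vertex $X^{ia}\partial_i\phi^a/2F$ selects P waves, on which $q_\pi L_3=-\epsilon^{3ij}\epsilon^{3ab}$. At zero field the correlator of $\partial_i\phi^a(0)$ has the spectral density $\delta^{ij}\delta^{ab}k^3/12\pi^2$, with $k=\sqrt{\omega^2-M^2}$. Since $\partial k^3/\partial M^2=-3k/2$, each pion line stands for

$$C\int_M^\infty d\omega\Big[k^3\delta^{ij}\delta^{ab}-\tfrac32\,e\mathcal B\,k\,\epsilon^{3ij}\epsilon^{3ab}\Big],\qquad C=\frac1{48\pi^2F^2}.\tag{7}$$

We call the second term the magnetic line. Each intermediate state supplies a factor $1/(\delta_B-\sum\omega)$.

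The basic integrals are

$$J(\delta)=\int_M^\infty\frac{k\,d\omega}{\omega-\delta},\qquad K(\delta)=\int_M^\infty\frac{k^3d\omega}{\omega-\delta},\qquad T=\int_M^\infty k\,d\omega .\tag{8}$$

We write $K[x,y]=(K(x)-K(y))/(x-y)$, with $K[x,x]=K'(x)$. All expressions are continued from $\mathrm{Im}\,\delta_B>0$ to the complex poles.

We use dimensional regularization, and the renormalized functions are listed in the appendix. Other conventions for the finite parts differ from ours by local counterterms. Real rational functions of the tree-level mass differences are absorbed in the couplings that they multiply. All constants are then real. The complex couplings of Ref. [11] arise if the value of the loops at $M=0$ is moved into the tree term.

The sum $X^{ia}X^{ia}$ over an intermediate baryon $B$ gives the factor $n_N=n_R=9$ or $n_\Delta=4$. The residue of the Roper propagator and the nucleon-Roper mixing amplitude are therefore

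$$Z_R=1-C\sum_Bn_Bh_B^2K'(\delta_B),\qquad \theta=\frac{\Sigma_{NR}}{\delta_N}=-\frac{C}{\delta_N}\sum_Bn_Bh_{NB}h_BK(\delta_B).\tag{9}$$

Let $\delta\Sigma$ be the part of the irreducible self-energy matrix that is linear in $\mathcal B$, including the tree term. The pole condition of the coupled $N$-$R$ system gives

$$\delta z=Z_R\big(\delta\Sigma_{RR}+2\theta\,\delta\Sigma_{NR}\big),\tag{10}$$

up to terms of $\mathcal O(q^6)$. At $\mathcal O(q^5)$, the factors $Z_R$ and $\theta$ that multiply the tree term are needed with their fourth-order corrections. We count these among the one-loop terms of fifth order.

## IV. Magnetic moment

Through $\mathcal O(q^5)$ the magnetic moment is

$$\mu=\mu_R+\eta M^2+\mu^{(3)}_{RR}+\mu^{(4)}+\mu^{(5)}_{1}+\mu^{(5)}_{2},\tag{11}$$

where $\eta=\eta^S+\eta^V\tau_3$ is a fourth-order counterterm. The loop terms are given by Eqs. (12), (15), (20), and (23), which we now derive.

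*Third order.* Only the magnetic line contributes. The product $\epsilon^{3ij}s^is^j$ equals $2i\sigma_3$ for an intermediate spin 1/2 and $-2i\sigma_3/3$ for spin 3/2, and likewise in isospace. Setting $\ell_N=\ell_R=2/3$ and $\ell_\Delta=-1/3$, we find for $A=N,R$

$$\mu^{(3)}_{AR}=3Cm_N\tau_3\sum_Bn_B\ell_B^2\,h_{AB}h_B\,J(\delta_B).\tag{12}$$

For $A=R$ this reproduces the limits given in Ref. [11], whose function $g$ satisfies $Mg(\delta/M)=J(\delta)-J(\delta)|_{M=0}$.

*Fourth order.* There are four kinds of contributions.

First, a magnetic vertex on the baryon line adds

$$C\sum_{B,B'}X^{ia}_{RB}\,\hat\mu^3_{BB'}\,X^{ia}_{B'R}\,K[\delta_B,\delta_{B'}]$$

to $\sigma_3\mu$. The spin and isospin sums factorize and follow from Eq. (A4). The diagonal terms have the coefficients $n_Bh_B^2\bar\mu_B$, where

$$\bar\mu_A=-\tfrac13\mu_A^S+\tfrac19\mu_A^V\tau_3\quad(A=N,R),\qquad\bar\mu_\Delta=\tfrac59\mu_\Delta^S+\tfrac{25}{27}\mu_\Delta^V\tau_3.\tag{13}$$

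Second, Eq. (10) gives $(Z_R-1)\mu_R+2\theta\mu_{NR}$.

Third, there are two tadpoles. With $\langle\phi^a\phi^b\rangle=12CF^2T\delta^{ab}$, the pion tadpole multiplies $\mu_R^V$ by $1-12CT$. The $\tilde c_4$ vertex closed with the magnetic line gives $24Cm_N\tilde c_4T\tau_3$.

Fourth, there are recoil corrections. We calculate them in the Breit frame, with $A_0=0$, Roper momenta $\mp\mathbf q/2$, and $Q^2=\mathbf q^2$. If the photon couples to the pion, the pion has energy $l_0$ and momenta $\mathbf k_{1,2}=\mathbf l\mp\mathbf q/2$. The baryon propagator is $(\delta_B-l_0-\mathbf k_1\cdot\mathbf k_2/2m)^{-1}$. The two vertices carry $\mathbf k_1+l_0\mathbf k_2/2m$ and $\mathbf k_2+l_0\mathbf k_1/2m$. The spin dependence involves only their cross product, which has no $1/m$ correction.

We combine the pion propagators with a Feynman parameter $x$ and set $y=x(1-x)Q^2$. This replaces $M^2$ by $M^2+y$, and $\mathbf k_1\cdot\mathbf k_2$ by $\mathbf l^2-y$ plus a term odd in $\mathbf l$. The squared pion propagator is a derivative with respect to $M^2$. Thus $J(\delta_B)$ in Eq. (12) is replaced by the $x$ integral of

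$$-\frac23\frac{\partial}{\partial M^2}\int_M^\infty\frac{k^3\,d\omega}{\omega-\delta_B+(k^2-y)/2m}=J-\frac{5}{6m}K'+\frac{y}{2m}J'+\mathcal O(m^{-2}),\tag{14}$$

evaluated at the squared mass $M^2+y$.

No other $1/m$ diagram contributes. Those with the convection current of the baryon or the $1/m$ photon-pion vertex are odd in $\mathbf l$. The remaining $1/m$ two-pion vertices do not depend on spin. If the photon is attached to the lowest-order $\pi BR$ vertex, the loop depends on the momentum of only one external Roper. By Galilean invariance it can be evaluated in the rest frame of that Roper, where it is again odd in $\mathbf l$.

At $Q^2=0$ the four contributions add up to

$$
\begin{aligned}
\mu^{(4)}={}&C\sum_Bn_Bh_B^2\Big[\bar\mu_B-\mu_R-\frac{5m_N}{2z_B}\ell_B^2\tau_3\Big]K'(\delta_B)+2\theta\mu_{NR}\\
&+12C\tau_3\big(2m_N\tilde c_4-\mu_R^V\big)T+2Ch_Nh_R\big(\mu_{NR}^V\tau_3-3\mu_{NR}^S\big)K[\delta_N,0]\\
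&+\frac{32}{9}C\tau_3h_\Delta\sum_{A=N,R}h_A\,\mu_{\Delta A}\,K[\delta_\Delta,\delta_A].
\end{aligned}\tag{15}
$$

Only the loops in which the photon couples to the pion depend on $Q^2$ at this order. The form factor $G_M=(m_N/z)F_1+F_2$ through $\mathcal O(q^4)$ is therefore

$$
\begin{aligned}
G_M(Q^2)&=G_M(0)+\eta'Q^2+3Cm_N\tau_3\int_0^1dx\,\big[\Phi(y)-\Phi(0)\big],\\
\Phi(y)&=\Big\{\sum_Bn_B\ell_B^2h_B^2\Big[J-\frac{5K'}{6z_B}+\frac{yJ'}{2z_B}\Big](\delta_B)+8\tilde c_4T\Big\}_{M^2\to M^2+y},
\end{aligned}\tag{16}
$$

with one further counterterm $\eta'=\eta'^S+\eta'^V\tau_3$. Beyond the branch points $Q^2=4k_B^2$ it is defined by analytic continuation.

As a check, consider a single spin-1/2 baryon with axial coupling $g$, $2\mu_R^V=1+c_6$, and $\tilde c_4=c_4+1/4m$. By Eq. (15), the coefficient of $M^2\ln M/(8\pi^2F^2)$ is $-3g^2\mu_R^S$ in $\mu^S$, and $-[7g^2+(1+2g^2)c_6-4mc_4]$ in $2\mu^V$. Equation (16) gives

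$$-12\frac{dG_M^V}{dQ^2}\Big|_{Q^2=0}=\frac{2\pi g^2m/M+(14g^2-2-8mc_4)\ln M}{(4\pi F)^2}+\text{const}.$$

These agree with the nucleon results in Eqs. (3.19), (3.20), and (3.26) of Ref. [12].

*Fifth order, one loop.* These diagrams contain one third-order baryonic vertex, two second-order baryonic vertices, or one fourth-order mesonic vertex. We first determine the form of their sum and then fix the coefficient that is not a new constant.

Expand the Breit-frame vertex to first order in $\mathbf q$. After the energy integration and the angular average, each diagram is a sum of integrals $\int d\omega\,k^nP(\omega)/\prod(\omega-\delta_B)$, with $n$ odd and positive and $P$ a polynomial. Partial fractions and Eq. (A2) reduce them to $J(\delta_B)$, $T$, and polynomials. Negative powers of $k_B^2$ do not occur, because the threshold expansion derived below starts with $k_B$.

A denominator $\delta_B-\delta_{B'}$ occurs at most once. In an irreducible diagram it arises only from a transition moment. The two adjacent propagators then have the same kinetic energy to this order, so their product is a divided difference. Otherwise it is the propagator $1/\delta_N$ of a reducible nucleon line, which multiplies $\mu_{NR}$.

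Dimensional analysis now shows that the coefficient of $J(\delta_B)$ is at most linear in $M^2$. We write it as $A_B+b_Bk_B^2$. The coefficient of $T$ does not depend on $M$, except that the reducible diagram also produces $\mu_{NR}M^2T/\delta_N$ and its counterterm.

We may trade $k_B^2J$ for $K$, and $3\delta_BJ$ for $K'$, at the cost of multiples of $T$. An isovector multiple is absorbed in $\tilde c_4$. An isoscalar photon couples only to the baryons, and the two pion vertices then supply two powers of the pion four-momentum. A term $M^2\ln M$ thus requires two Roper propagators, and this contribution is the $K'(0)$ term of Eq. (15). For $\delta_B\neq0$, neither $K$ nor $K'$ contains $M^2\ln M$. Hence there is no further isoscalar multiple of $T$.

It remains to find $A_B$, which multiplies the term $i\pi k_B$ of $J$ at the threshold $M=\delta_B$. There the $\pi B$ system is nonrelativistic for any ratio $M/z_B$. Its reduced mass is $m_r=Mz_B/(M+z_B)$, and at kinetic energy $\varepsilon$ its relative momentum is $p=\sqrt{2m_r\varepsilon}$. The singular part of the self-energy is $-i\pi Cn_Bh_B^2p^3$. We take this as the definition of $h_B$, in agreement with Eq. (3).

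The field shifts $\varepsilon$ by the difference between the Zeeman energies of the Roper and of the two-body state. Corrections to the decay vertex and transitions to other channels multiply $p^3$, since parity forbids an S wave. The coupling to the center-of-mass motion is odd in the relative coordinate and drops out at first order.

Each of the two particles carries a share of $L_3$ proportional to the mass of the other. In nuclear magnetons the orbital moment is therefore [21]

$$\frac{m_NL_3}{M+z_B}\Big(q_\pi\frac{z_B}{M}+q_B\frac{M}{z_B}\Big),\qquad q_B=\mathcal Q-q_\pi .$$

In a state with the quantum numbers of the Roper, $\langle L_3\rangle=\ell_B\sigma_3$, $\langle q_\pi\rangle=\ell_B\tau_3$, and $\langle\hat\mu^3\rangle=\bar\mu_B\sigma_3$. With $r_B=\delta_B/z_B$, the shift of $\varepsilon$ is $e\mathcal B\sigma_3\Lambda_B/2m_N$, where

$$\Lambda_B=\bar\mu_B-\mu_R+\frac{m_N}{z}\,\ell_B\Big[\frac{\ell_B\tau_3}{r_B}+(\mathcal Q-\ell_B\tau_3)\,r_B\Big].\tag{17}$$

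The contribution to $\mu$ is $3i\pi Cn_Bh_B^2\,p\,m_r\Lambda_B$. At threshold $p=k_B\sqrt{z_B/z}$ and $m_r=\delta_Bz_B/z$, so that

$$A_B=3Cn_Bh_B^2\,(1+r_B)^{-3/2}\,\delta_B\Lambda_B .\tag{18}$$

For the Roper itself, $A_R$ is the limit $\delta_B\to0$ of this expression.

Equation (18) holds to all orders in $r_B$ and can be tested against the covariant loops of Ref. [11]. For Dirac moments, $\mu_B^S=\mu_B^V=m_N/2z_B$, it contains

$$
\Lambda_N=\frac{m_N}{z}\Big[\frac{r-4}{6}+\frac{8-8r-r^2}{18r}\tau_3\Big],\qquad
\Lambda_\Delta=\frac{m_N}{z}\Big[\frac{r-2}{9}+\frac{3-r+5r^2}{27r}\tau_3\Big].\tag{19}
$$

In units $z_B=1$ and at $M=r$, the four polynomials that multiply $B_0(z^2,M^2,z_B^2)$ in the appendix of Ref. [11] reduce to

$$rz^2(4-r),\qquad z^2(8-8r-r^2),\qquad 6rz^2(r-2),\qquad 6z^2(3-r+5r^2).$$

With their prefactors and $\mathrm{Im}\,B_0=2\pi p/z$, they reproduce Eqs. (18) and (19) exactly.

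The first two orders of Eq. (18) in $\delta_B$ agree with Eqs. (12) and (15), which confirms the recoil term independently. The next order gives

$$
\begin{aligned}
\mu^{(5)}_1={}&C\sum_Bn_Bh_B^2\,r_B\Big[\frac{m_N}{z_B}\ell_B\Big(\mathcal Q+\frac{27}{8}\ell_B\tau_3\Big)-\frac32(\bar\mu_B-\mu_R)\Big]K'(\delta_B)\\
&+\sum_B\big(b_B^S+b_B^V\tau_3\big)K(\delta_B)+\frac{\mu_{NR}M^2}{\delta_N}\big(\xi T+\xi'M^2\big).
\end{aligned}\tag{20}
$$

The six constants $b_B^{S,V}$ contain the third-order $\gamma\pi BR$ contact couplings. The constants $\xi$ and $\xi'$ stem from the fourth-order mixing.

*Fifth order, two loops.* By Eq. (5), all vertices are of lowest order, so Eq. (7) applies.

The Weinberg-Tomozawa vertex contains $\phi$ and $\partial_0\phi$ at the origin and selects S waves. It cannot be contracted with a P-wave vertex, and S-wave lines do not feel the field at first order. Diagrams containing it therefore do not contribute. The three-pion axial vertex gives a factor $1-4CT$ at either end of the one-loop diagram. The tadpole on the pion line renormalizes $M$ and gives a factor $1+8CT$, so these factors cancel. A four-pion vertex with all legs on the baryon line requires three loops.

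What remains are the products of one-loop terms in Eq. (10), the rainbow diagram, and the crossed diagram. Let $B_1,B_2,B_3$ be the successive intermediate baryons, and write $\delta_n=\delta_{B_n}$. The energy denominators are

$$
\begin{aligned}
\text{rainbow:}&\quad(\omega-\delta_1)(\omega+\omega'-\delta_2)(\omega-\delta_3),\\
\text{crossed:}&\quad(\omega-\delta_1)(\omega+\omega'-\delta_2)(\omega'-\delta_3),
\end{aligned}
$$

with an overall minus sign. In the rainbow, either the outer (o) or the inner (i) line is magnetic. In the crossed diagram (x), the two choices are mirror images and give equal sums. Integration over $\omega'$ yields

$$
\begin{aligned}
I_o&=\mathrm{f.p.}\!\int_M^\infty\! d\omega\,k\,\frac{K(\delta_2-\omega)-\delta_{B_1B_3}K(\delta_2-\delta_1)}{(\omega-\delta_1)(\omega-\delta_3)},\\
I_i&=\mathrm{f.p.}\!\int_M^\infty\! d\omega\,k^3\,\frac{J(\delta_2-\omega)}{(\omega-\delta_1)(\omega-\delta_3)},\\
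I_x&=\mathrm{f.p.}\!\int_M^\infty\! d\omega\,k\,\frac{K[\delta_2-\omega,\delta_3]}{\omega-\delta_1}.
\end{aligned}\tag{21}
$$

The term with the Kronecker delta is the CMS mass counterterm of $B_1$. The contour passes below $\delta_1$, $\delta_3$, and $\delta_2-M$. The finite part (f.p.) is obtained by integrating up to $\Lambda$ and dropping the terms $\Lambda^a\ln^b(2\Lambda/\lambda)$ that diverge, where $\lambda$ is the renormalization scale.

This prescription amounts to renormalization with local counterterms. The inner loops have already been renormalized. By Eq. (A3), the divergent terms of the outer integrals have four kinds of coefficients:

- Polynomials in $\delta_n$ and $M^2$ occur in all three integrals. They renormalize $\mu_R^V$ and $\eta^V$.
- Multiples of $T$ occur in $I_i$. They renormalize $\tilde c_4$.
- The function $K(\delta_3)$ occurs in $I_x$. It renormalizes $b_{B_3}^V$.
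- The function $K(\delta_2-\delta_1)$ occurs in $I_o$. Its divergence combines with that of $J(\delta_1)$ in Eq. (12), replacing the pole $z_{B_1}$ by the Lagrangian mass. The remaining divergence is local.

In $d$ dimensions, subtracting these asymptotic terms makes the outer integrals convergent at $d=4$. The subtracted terms integrate to poles and constants times the same structures. They are thus removed by the same counterterms.

The spin factors are defined by

$$\epsilon^{3ij}\big(s^is^ls^ls^j,\ \ s^ls^is^js^l,\ \ s^is^ls^js^l\big)=2i\sigma_3\,(w_o,\ w_i,\ w_x).\tag{22}$$

They are derived in the appendix and listed in Table I. The isospin factors are identical, so the magnetic line comes with $-4w^2\sigma_3\tau_3$. Equations (6), (7), and (10) then give

$$
\begin{aligned}
\mu^{(5)}_2={}&(Z_R-1)\,\mu^{(3)}_{RR}+2\theta\,\mu^{(3)}_{NR}\\
&+12C^2m_N\tau_3\sum_{B_1,B_2,B_3}h_{B_1}h_{B_1B_2}h_{B_2B_3}h_{B_3}\big(w_o^2I_o+w_i^2I_i+2w_x^2I_x\big).
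\end{aligned}\tag{23}
$$

For $B_2=N$ and $\omega<\delta_N-M$, the inner functions in Eq. (21) are on their cuts. This is the $N\pi\pi$ channel. Its discontinuity depends only on the masses, $F$, and the axial couplings.

**Table I.** Spin factors. The columns give twice the spins of $B_1,B_2,B_3$.

| | 111 | 131 | 113 | 311 | 133 | 331 | 313 | 333 |
|---|---|---|---|---|---|---|---|---|
| $w_o$ | 3 | 2 | 0 | 0 | 0 | 0 | −1/3 | −5/4 |
| $w_i$ | −1 | 1/3 | −2/3 | −2/3 | 5/3 | 5/3 | 5/9 | 5/6 |
| $w_x$ | −1 | 4/3 | 4/3 | −2/3 | 5/3 | −5/6 | −1/9 | 5/6 |

*Chiral limit.* Let $M\to0$ at fixed mass differences. A term linear in $M$ arises only from the endpoint $\omega\sim M$ of a magnetic line with a net factor $1/\omega$, which gives $J(0)=-\pi M/2$. Away from the endpoint, the contour can be kept at a finite distance from all singularities.

We set $\omega=0$ in the other factors and quote the coefficients in units of $12Cm_N\tau_3J(0)$. The first term of Eq. (23) gives $(Z_R-1)h_R^2$, and so does $I_o$ with $B_1=B_3=R$. The second term gives $2\theta h_Nh_R$, and so does $I_o$ with $\{B_1,B_3\}=\{N,R\}$. The integral $I_x$ with $B_1=R$ gives $2h_R$ times the vertex correction in Eq. (25). To two-loop accuracy, therefore,

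$$\mu=\mu|_{M=0}-\frac{\hat g_R^2\,m_N}{8\pi F^2}\,M\,\tau_3+\mathcal O(M^2\ln M),\tag{24}$$

$$\hat g_R=\Big\{Z_Rh_R+2\theta h_N+C\sum_{B,B'}w_x^2(R,B,B')\,h_Bh_{BB'}h_{B'}K[\delta_B,\delta_{B'}]\Big\}_{M=0}.\tag{25}$$

Equation (25) is the one-loop matrix element of $X$ at the pole, that is, the axial charge of the Roper. It is complex, because $\mathrm{Im}\,K(\delta)=\pi\delta^3$ for an open channel at $M=0$. Thus the leading non-analytic term of Ref. [11] keeps its form at two loops, but acquires an imaginary part.

*Numerical estimate.* Since our constants are real, the absorptive part is determined without a subtraction at $M=0$. We use $F=0.092$ GeV, $M=0.140$ GeV, $z_N=0.940$ GeV, $\mathrm{Re}\,z=1.365$ GeV, and $h_N\approx0.45$ [11], and neglect the widths. The $\pi N$ cut then contributes $0.72\,\tau_3$ to $\mathrm{Im}\,\mu$ at third order.

Assuming $\mu_R=\mu_N=0.44+2.35\,\tau_3$, the $K'(\delta_N)$ term in the first sum of Eq. (15) adds $-0.43-2.3\,\tau_3$. Individual fourth-order terms thus exceed the third-order result. The transition terms involve couplings of unknown relative sign and may compensate them. Moreover, $\delta_N/m_N\approx0.45$ is not very small. The convergence of the series can be judged only once the couplings are known.

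## V. Summary

We have extended the magnetic moment of the Roper resonance from $\mathcal O(q^3)$ to $\mathcal O(q^5)$, and obtained its magnetic form factor to $\mathcal O(q^4)$. The fourth order supplies the complete leading isoscalar loop contribution, the transition moments, and the mixing with the nucleon. The fifth order adds the second-order recoil corrections and the two-loop diagrams, which are purely isovector and contain the $N\pi\pi$ cut.

The one-loop terms reproduce the fourth-order chiral logarithms of the nucleon. At the decay thresholds they agree with the covariant Roper loops of Ref. [11] to all orders in the recoil. The two-loop terms turn the coefficient of the leading non-analytic term into the square of the complex axial charge.

We have not determined the low-energy constants. Several of them also enter the electromagnetic transitions and decays of the three baryons. The others would have to be fitted to lattice results at several quark masses.

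## Appendix

The renormalized loop functions are

$$
\begin{aligned}
J(\delta)&=\delta\ln\frac\lambda M-\sqrt{M^2-\delta^2}\,\arccos\Big(-\frac\delta M\Big),\qquad T=\frac{M^2}{2}\ln\frac M\lambda,\\
K(\delta)&=(\delta^2-M^2)J(\delta)+\delta\,T+\frac{\delta^3}{3}-M^2\delta .
\end{aligned}\tag{A1}
$$

Here $J$ is exactly the finite part of its integral in Eq. (8), while $K$ and $T$ differ from theirs by polynomials. Above threshold,

$$J=\delta\ln\frac\lambda M+\sqrt{\delta^2-M^2}\,\Big[i\pi-\ln\frac{\delta+\sqrt{\delta^2-M^2}}{M}\Big].$$

Differentiation gives

$$(\delta^2-M^2)(J'+1)=\delta J+2T,\qquad K'=3(\delta J+T).\tag{A2}$$

For $M\to0$ at fixed $\delta\ne0$, the leading logarithm of $J$ is $-T/\delta$. It cancels in $K$ and $K'$. For $\omega\to\infty$, with $L=\ln(2\omega/\lambda)$,

$$
\begin{aligned}
J(-\omega)&=\omega L+\frac{T-M^2(2L+1)/4}{\omega}+\mathcal O(L/\omega^3),\\
K(-\omega)&=\omega^3\Big(L-\frac13\Big)-\frac32M^2\omega\Big(L-\frac12\Big)+\mathcal O(L/\omega).
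\end{aligned}\tag{A3}
$$

For the spin sums we label each state by twice its spin and define

$$s^l_{\alpha\beta}s^l_{\beta\alpha}=N_{\alpha\beta},\qquad\epsilon^{kij}s^i_{\alpha\beta}s^j_{\beta\gamma}=iu_{\alpha\beta\gamma}s^k_{\alpha\gamma},\qquad s^l_{\alpha\beta}s^k_{\beta\gamma}s^l_{\gamma1}=v_{\alpha\beta\gamma}s^k_{\alpha1}.$$

In addition to the Pauli algebra and the normalization of $S^i$, we use

$$
\begin{gathered}
S^{i\dagger}\sigma^i=j^iS^{i\dagger}=0,\qquad j^iS^{j\dagger}=\tfrac12S^{j\dagger}\sigma^i+i\epsilon^{ijk}S^{k\dagger},\\
S^{i\dagger}S^j=\tfrac34\delta^{ij}-\tfrac16\{j^i,j^j\}+\tfrac i3\epsilon^{ijk}j^k .
\end{gathered}
$$

These relations give

$$
\begin{gathered}
N_{11}=3,\quad N_{13}=2,\quad N_{31}=1,\quad N_{33}=\tfrac{15}4,\\
u_{111}=2,\quad u_{131}=-\tfrac23,\quad u_{313}=\tfrac23,\quad u_{333}=1,\\
u_{113}=u_{311}=-1,\quad u_{133}=u_{331}=\tfrac52,\\
v_{111}=-1,\quad v_{113}=v_{131}=\tfrac43,\quad v_{133}=\tfrac53,\\
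v_{311}=2,\quad v_{313}=\tfrac13,\quad v_{331}=\tfrac52,\quad v_{333}=-\tfrac52 .
\end{gathered}\tag{A4}
$$

For intermediate spins labeled $\alpha,\beta,\gamma$, contracting the inner line of Eq. (22) first yields

$$w_o=\tfrac12\delta_{\alpha\gamma}N_{\alpha\beta}\,u_{1\alpha1},\qquad w_i=\tfrac12u_{\alpha\beta\gamma}\,v_{1\alpha\gamma},\qquad w_x=\tfrac12u_{1\alpha1}\,v_{\alpha\beta\gamma}.\tag{A5}$$

These are the entries of Table I.
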